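\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\ef}{\mathcal{E\!F}}
\newcommand{\core}{\mathcal{MC}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\MC}{\mathbf{MC}}
\newcommand{\EF}{\mathbf{EF}}
\newcommand{\Trip}{\mathbf{Trip}}
\newcommand{\MTrip}{\mathbf{MTrip}}
\newcommand{\lax}{\mathsf{lax}}
\newcommand{\reg}{\mathsf{reg}}
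\newcommand{\cart}{\mathsf{cart}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\UFam}{\mathsf{UFam}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Mon}{\mathrm{Cont}^{+}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\xle}[1]{\xrightarrow{#1}}
\newcommand{\eqv}{\dashv\vdash}
\newcommand{\app}{\mathbin{@}}
\newcommand{\Let}[2]{\mathbf{let}\ #1\ \mathbf{in}\ #2}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Every Evidenced Logic Is the Logic of an Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Effectful realizability turns a monadic core into an evidenced frame, and the frame into a tripos. Castro, Cohen, Grunfeld and Miquey recently compared the morphisms at these three levels. We determine the objects as well, and so turn their transport correspondence into an equivalence. Over any topos with a natural numbers object, every evidenced frame arises by applying a nucleus to pure relative realizability over a graph model. Every consistent one is the frame of a core over one fixed effect, the monotone continuation monad. Over $\Set$, cores and consistent triposes are therefore biequivalent. Over other bases the same holds once a tripos carries a marking that records where its predicates are valid.
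We also establish the limits of this result. The natural numbers are necessary, and no monad with rank can replace continuations. Separators must not be required to be closed under application, and over $\Set$ we determine the smaller class of logics obtained when they are. Finally, without markings the passage from frames to triposes is not full in general: over a Grothendieck topos it is full exactly when the base is the topos of sheaves on a regular locale.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Take a logic with two possible worlds, in which a proposition is the set of worlds where it holds. This logic accepts that we are in the left world or in the right one, and it accepts neither alternative. Its description mentions no program, and ordinary realizability cannot produce it, because a realizer of a disjunction picks a side. Yet a small amount of effectful computation suffices to realize it (Section~\ref{sec:overview}). This paper asks how far the phenomenon extends: \emph{which logics are the logics of an effect?}

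The question has a precise form in effectful realizability. A monadic core~\cite{MCA} consists of a combinatory algebra over a monad, a modality for observing computations, and a separator singling out the codes that count as evidence. It generates an evidenced frame~\cite{EF}, which generates a tripos~\cite{HJP}. Castro, Cohen, Grunfeld and Miquey~\cite{CCGM} develop this ladder over a base topos $\E$ and introduce simulations between cores. Their main result, the transport correspondence, states that both steps of the ladder are $2$-fully-faithful.

That correspondence concerns logics already known to come from cores, and does not say which logics do. Over $\Set$, every tripos comes from an evidenced frame~\cite{EF} and from an implicative algebra~\cite{Miquel}. Both structures, however, are assembled from the propositions of the logic. A core needs programs, obeying the equations of combinatory logic exactly. We show that such programs always exist.

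\begin{maintheorem}
Let $\E$ be an elementary topos with a natural numbers object. Both steps of the ladder
\[
\MC \xrightarrow{\ \ef(-)\ } \EF^{\con}_{\reg} \xrightarrow{\ \UFam\ } \MTrip^{\con}_{\reg}
\]
from monadic cores to consistent evidenced frames to consistent marked triposes are biequivalences. Every core is equivalent to a core over the monotone continuation monad. Over $\Set$ the markings are redundant, so cores with simulations are biequivalent to consistent triposes with regular transformations.
\end{maintheorem}

The statement departs from the setting of~\cite{CCGM} in two places, and we prove that it has to. First, we follow~\cite{MCA} in asking a separator only for combinatory completeness and progress, whereas~\cite{CCGM} also asks it to be closed under application. With that extra clause the two-world logic is out of reach, and so is every classical logic over $\Set$ other than the two-valued one. Second, our triposes carry a \emph{marking}, a structure considered by Frey and Streicher~\cite{FS}. The full faithfulness of $\UFam$ into unmarked triposes, stated in~\cite{CCGM} for every base, already fails over the Sierpi\'nski topos.

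\paragraph{Contributions}
In detail, we prove that:
\begin{itemize}
\item every evidenced frame is obtained by a nucleus from pure relative realizability over a \emph{total, unordered} combinatory algebra (Theorem~\ref{thm:graph});
\item every consistent nucleus can be compiled into an effect, so that cores present all consistent frames, and this holds exactly over the bases with natural numbers (Theorems~\ref{thm:compile} and~\ref{thm:first});
\item over $\Set$, the cores with closed separators present exactly the nuclei compatible with the subalgebra of evidence (Theorem~\ref{thm:closed});
\item evidenced frames are biequivalent to marked triposes over every base, and we identify the Grothendieck bases over which markings can be forgotten (Theorems~\ref{thm:marked} and~\ref{thm:regular});
\item geometric simulations have an operational characterization over every base, while the converse proved in~\cite{CCGM} over $\Set$ does not extend as stated (Theorem~\ref{thm:dense} and Example~\ref{ex:box}).
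\end{itemize}

\paragraph{Outline}
Section~\ref{sec:overview} works through the two-world logic and Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:cores} recovers cores from frames, Section~\ref{sec:closed} treats closed separators, and Section~\ref{sec:triposes} recovers frames from triposes. Sections~\ref{sec:related} and~\ref{sec:conc} discuss earlier work and conclude. The proofs are collected in the appendix, in the order of the statements.

\section{A Worked Representation: Two Worlds}\label{sec:overview}

\paragraph{Codes}
Let the propositions be the subsets of $\{L,R\}$. Build codes from the combinators $\cK$ and $\cS$, their partial applications, and a constant $\cc_p$ for each proposition $p$. The \emph{weight} $w(x)$ of a code is the intersection of the subscripts occurring in it. A set $U$ of codes denotes $w(U)=\bigcup_{y\in U}w(y)$, and the evidence consists of the codes of full weight.

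\paragraph{The effect}
We describe a computation by the postconditions it satisfies. The combinators behave as usual, and the constants act by
\[
\cc_p\cdot x\models U \quad\text{iff}\quad p\cap w(x)\subseteq w(U).
\]
By induction on evaluation, $f\cdot x\models U$ implies $w(f)\cap w(x)\subseteq w(U)$. Hence evidence can lead from $U$ to $V$ only if $w(U)\subseteq w(V)$. Conversely, the single code $\cc_{\{L,R\}}$ witnesses all such inclusions. The logic of this effect is thus the one we started with.

\paragraph{Two lessons}
The computation $\cc_{\{L,R\}}\cdot\cK$ applies evidence to evidence and satisfies the postcondition $\{\cc_{\{L\}},\cc_{\{R\}}\}$, which contains no evidence. So the separator is not closed under application. Moreover, the induction worked because entailment here is plain inclusion. In a general frame each evaluation step would cost a further piece of evidence, and no single evidence would serve runs of all lengths. The general construction therefore first moves the logic onto a pure combinatory algebra, where reduction is an equality and costs nothing.

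\section{Preliminaries: Frames and Cores in a Topos}\label{sec:prelim}

We argue in the internal intuitionistic language of an elementary topos $\E$, writing $\Pow X$ for $\Omega^X$. A map or subset is \emph{global} if it is an actual morphism or subobject of $\E$, with no parameters. The metatheory is classical, with choice. A $2$-functor between preorder-enriched categories is \emph{$2$-fully-faithful} if it induces equivalences of hom-preorders. It is a \emph{biequivalence} if, in addition, it reaches every object up to equivalence.

\subsection{Evidenced Frames}

\begin{definition}[Evidenced frame~\cite{EF,CCGM}]
An \emph{evidenced frame} $\ef$ consists of objects $\Phi$ and $E$, a global relation $\phi\xle{e}\psi$ on $\Phi\times E\times\Phi$, and global operations $\top:1\to\Phi$, $\wedge:\Phi^2\to\Phi$ and ${\supset}:\Phi\times\Pow\Phi\to\Phi$. Internally, there must exist five elements of $E$ witnessing respectively
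\[
\phi\to\phi,\quad \phi\to\top,\quad \phi\wedge\psi\to\phi,\quad \phi\wedge\psi\to\psi,\quad (\phi\supset\vec\psi)\wedge\phi\to\psi\ \ (\psi\in\vec\psi)
\]
for all propositions, and three operations on $E$ such that:
\begin{itemize}
\item $\phi\xle{e}\psi$ and $\psi\xle{e'}\chi$ imply $\phi\xle{e;e'}\chi$;
\item $\phi\xle{e}\psi$ and $\phi\xle{e'}\chi$ imply $\phi\xle{\langle e,e'\rangle}\psi\wedge\chi$;
\item $\phi\wedge\phi'\xle{e}\psi$ for all $\psi\in\vec\psi$ implies $\phi\xle{\lambda e}\phi'\supset\vec\psi$.
\end{itemize}
\end{definition}

Put $\phi\supset\psi=\phi\supset\{\psi\}$, $\prod\vec\phi=\top\supset\vec\phi$, $\bot=\prod\Phi$, and $\coprod\vec\phi=\prod\{\prod\{\phi\supset\chi\mid\phi\in\vec\phi\}\supset\chi\mid\chi\in\Phi\}$. We write $\phi_i\vdash_i\psi_i$ for the internal formula $\exists e\,\forall i.\ \phi_i\xle{e}\psi_i$. The index may range over an internally given set, such as a variable subset of $\Phi^2$. A sequent without a subscript is uniform in all its variables. Uniform entailment obeys the rules of intuitionistic logic~\cite{EF}, with quantifier rules
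\[
\chi_i\vdash_i\textstyle\prod\vec\phi_i \iff \chi_i\vdash_{i,\phi\in\vec\phi_i}\phi,
\qquad\qquad
\coprod\vec\phi_i\vdash_i\chi_i \iff \phi\vdash_{i,\phi\in\vec\phi_i}\chi_i .
\]
A proposition is \emph{valid}, written $\val(\phi)$, if $\exists e.\ \top\xle{e}\phi$. The frame is \emph{consistent} if $\neg\val(\bot)$ holds internally.

\begin{definition}[Simulation of frames~\cite{CCGM}]
A \emph{lax simulation} is a global map $F:\Phi_1\to\Phi_2$ such that $\top\vdash F\top$ and $F(\phi\supset\psi)\vdash F\phi\supset F\psi$, and which is \emph{monotone}: internally, $\phi_i\vdash_i\psi_i$ implies $F\phi_i\vdash_i F\psi_i$ for every family. It is \emph{regular} if also $F(\coprod\vec\phi)\vdash\coprod\{F\phi\mid\phi\in\vec\phi\}$. We set $F\le G$ when $F\phi\vdash G\phi$.
\end{definition}

This gives preorder-enriched categories $\EF_\lax$ and $\EF_\reg$. The superscript $\con$ restricts to consistent objects. Simulations preserve validity.

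\begin{lemma}\label{lem:equiv}
Let $F:\Phi_1\to\Phi_2$ and $H:\Phi_2\to\Phi_1$ be global maps. Suppose that $FH\psi\eqv\psi$ and that, internally for every family, $\phi_i\vdash_i\psi_i$ iff $F\phi_i\vdash_iF\psi_i$. Then $F$ and $H$ form an equivalence in $\EF_\reg$.
\end{lemma}

\subsection{Monadic Cores}

Let $M$ be a strong monad. A \emph{modality} is a family of relations $m\models\phi$ between $m\in MX$ and $\phi\subseteq X$, monotone in $\phi$, such that:
\begin{itemize}
\item $x\in\phi$ implies $\eta x\models\phi$;
\item $m\models\{x\mid g(x)\models\phi\}$ implies $(\Let{x\Leftarrow m}{g(x)})\models\phi$;
\item $x\in\phi$ and $m\models\psi$ imply $(\Let{y\Leftarrow m}{\eta(x,y)})\models\phi\times\psi$.
\end{itemize}
A \emph{monadic combinatory algebra} is an object $A$ with an application $A\times A\to MA$ and global operations $\cK,\cS,\cK_1,\cS_1,\cS_2$, of arities $0,0,1,1,2$, satisfying
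\begin{equation}\label{eq:sk}
\begin{gathered}
\cK\cdot x=\eta(\cK_1x),\qquad \cK_1y\cdot x=\eta y,\qquad \cS\cdot x=\eta(\cS_1x),\qquad \cS_1y\cdot x=\eta(\cS_2(y,x)),\\
\cS_2(y,z)\cdot x=\Let{u\Leftarrow y\cdot x;\ v\Leftarrow z\cdot x}{u\cdot v}.
\end{gathered}
\end{equation}
This is equivalent to combinatory completeness~\cite{MCA,CCGM}: every expression $t$ built from $\eta$, application and $\mathbf{let}$ has an abstraction $\Lambda x_1\dots x_n.\,t$ whose partial applications are pure.

\begin{definition}[Core]\label{def:core}
A \emph{separator} is a subobject $\Sep\subseteq A$ closed under the five operations, hence under abstraction with parameters in $\Sep$, and satisfying \emph{progress}: $\neg(f\cdot x\models\emptyset)$ for $f,x\in\Sep$. It is \emph{closed} if application restricts to a map $\Sep\times\Sep\to M\Sep$ making $\Sep$ a subalgebra, and \emph{trivial} if $\Sep=A$. A \emph{monadic core} is a tuple $\core=(M,\models,A,\Sep)$.
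\end{definition}

The cores of~\cite{CCGM} are those with a closed separator. Closed or not, a core generates a consistent frame $\ef(\core)$~\cite[Thm.~16]{MCA}, with $\Phi=\Pow A$, $E=\Sep$, $\top=A$, and
\[
\phi\xle{e}\psi\iff\forall x\in\phi.\ e\cdot x\models\psi,\qquad\qquad
\phi\supset\psi=\{f\in A\mid\forall x\in\phi.\ f\cdot x\models\psi\}.
\]
Unions obey the rule for $\coprod$, so $\coprod\vec\phi\eqv\bigcup\vec\phi$ and $\bot\eqv\emptyset$.

For a global relation $\gamma\subseteq A_1\times A_2$, put $\gamma^*\phi=\bigcup_{x\in\phi}\gamma(x)$. Following~\cite{CCGM}, $\gamma$ is a \emph{simulation of cores} if, internally:
\begin{enumerate}[label=(S\arabic*)]
\item $\gamma(x)$ is valid for each $x\in\Sep_1$;
\item there is $r\in\Sep_2$ such that $d\in\gamma(f)$, $d'\in\gamma(x)$ and $f\cdot x\models\phi$ imply $r\cdot\langle d,d'\rangle\models\gamma^*\phi$, where $\langle d,d'\rangle$ is the usual encoded pair.
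\end{enumerate}
Ordered by $\gamma(x)\vdash\gamma'(x)$, simulations form a preorder-enriched category $\MC$. The next result is from~\cite{CCGM}. We recall its proof to confirm that closure plays no role in it.

\begin{proposition}\label{prop:ff}
The assignment $\gamma\mapsto\gamma^*$ makes $\ef(-):\MC\to\EF_\reg$ a $2$-fully-faithful functor.
\end{proposition}

\subsection{Pure Frames and Nuclei}

A \emph{relative PCA} $(A,A_\#)$ is an object with a partial application, a subobject $A_\#$ closed under defined applications, and global elements $k,s\in A_\#$. We require that $kxy=x$, that $sxy$ is defined, and that $sxyz=xz(yz)$ whenever the right side is defined. Writing $t\in\phi$ includes the assertion that $t$ is defined. We use the standard abstraction $\lambda x.t$, and a pairing $[x,y]=pxy$ with projections $p_0,p_1$, where $p,p_0,p_1$ are built from $k$ and $s$.

The \emph{pure frame} $\ef(A,A_\#)$ has $\Phi=\Pow A$ and $E=A_\#$, with $\phi\xle{e}\psi$ iff $ex\in\psi$ for all $x\in\phi$. A \emph{nucleus} on a frame is a global map $j:\Phi\to\Phi$ with $\phi\vdash j\phi$ and $(\phi\supset j\psi)\vdash(j\phi\supset j\psi)$. It defines a frame $\ef_j$, in which $e$ leads from $\phi$ to $\psi$ when $\phi\xle{e}j\psi$~\cite[\S6.1]{CCGM}. In $\ef(A,A_\#)_j$ we again have $\coprod\vec\phi\eqv\bigcup\vec\phi$ and $\bot\eqv\emptyset$.

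\section{From Evidenced Frames Back to Monadic Cores}\label{sec:cores}

We recover a core from a frame in two stages. The first separates the logic into pure computation and a nucleus. The second turns the nucleus into an effect. Both must produce global data, although the evidence combinators of a frame exist only internally.

\subsection{Pure Computation under a Nucleus}

Assume that $\E$ has a natural numbers object. For an object $X$, let $G(X)$ be the object of \emph{tokens} freely generated by atoms $\langle x\rangle$, for $x\in X$, and arrows $\alpha\mapsto g$, for $g$ a token and $\alpha$ a finite list of tokens. Engeler's \emph{graph model}~\cite{Engeler} on $X$ is $\Pow G(X)$, with the total application
\[
YZ=\{g\mid\exists\alpha\subseteq Z.\ (\alpha\mapsto g)\in Y\}.
\]
Here and below, a list also stands for the set of its entries.

\begin{theorem}[Pure presentation]\label{thm:graph}
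Let $\E$ have a natural numbers object, and let $\ef$ be an evidenced frame with propositions $\Phi$. The graph model $A$ on $\Phi$ has a subalgebra $A_\#$ and a nucleus $j$ such that $\ef\simeq\ef(A,A_\#)_j$.
\end{theorem}

A token is read as a proposition, with $\mapsto$ as implication, and a code as the universal quantification of its tokens. Application then becomes modus ponens, and $A_\#$ consists of the valid codes.

\begin{corollary}\label{cor:giraud}
Up to equivalence, the triposes over $\Set$ are exactly the subtriposes of relative realizability triposes over graph models.
\end{corollary}

By the standard correspondence between subtriposes and subtoposes~\cite{vO}, every topos built from a $\Set$-based tripos is thus a subtopos of a relative realizability topos over a total combinatory algebra.

\subsection{Compiling a Nucleus}

Let $\Mon(X)$ be the object of monotone maps $\Pow X\to\Omega$. It is a submonad of the continuation monad with answers in $\Omega$:
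\[
\eta(x)(U)=(x\in U),\qquad\qquad (\Let{x\Leftarrow m}{g(x)})(U)=m\{x\mid g(x)(U)\}.
\]
We always equip it with the modality $m\models U\iff m(U)$.

\begin{theorem}[Compilation]\label{thm:compile}
Let $\E$ have a natural numbers object. If $(A,A_\#)$ is a relative PCA and $j$ is a nucleus with $\ef(A,A_\#)_j$ consistent, then $\ef(A,A_\#)_j\simeq\ef(\core)$ for a core $\core$ over $\Mon$. If $A_\#=A$, its separator is trivial.
\end{theorem}

The codes are freely generated by the combinators and by one constant for each element of $A$. Application is a least fixed point, so the equations~\eqref{eq:sk} hold exactly. A continuation-passing translation back into $A$ shows that no new entailments appear. The same codes also form a core over the full continuation monad, with the modality $\forall V\supseteq U.\ m(V)$. This is the running example of~\cite{CCGM}, for the pole $\{\top\}$.

\subsection{The Equivalence and Its Limits}

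\begin{theorem}[Representation]\label{thm:first}
The functor $\ef(-):\MC\to\EF^\con_\reg$ is a biequivalence if and only if $\E$ has a natural numbers object. In that case every core is equivalent to a core over $\Mon$.
\end{theorem}

One effect therefore accounts for all others. It has to be a large one. Recall that a monad on $\Set$ has \emph{rank} $\kappa$, for an infinite regular cardinal $\kappa$, if every element of $MX$ comes from $MX_0$ for some $X_0\subseteq X$ of size less than $\kappa$.

\begin{proposition}\label{prop:rank}
Over $\Set$, no core over a monad of rank $\kappa$ presents the complete Boolean algebra $\Pow\kappa$, whatever its modality.
\end{proposition}

\section{Closed Separators}\label{sec:closed}

We now determine what is reached with the closed separators of~\cite{CCGM}. Call a nucleus on $\ef(A,A_\#)$ \emph{compatible} if
\[
A_\#\cap j\phi\ \subseteq\ j(A_\#\cap\phi)\qquad\text{for all }\phi\subseteq A .
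\]

\begin{theorem}\label{thm:closed}
For a consistent evidenced frame $\ef$ over $\Set$, the following are equivalent:
\begin{enumerate}
\item $\ef$ is equivalent to the frame of a core with a closed separator;
\item $\ef$ is equivalent to the frame of such a core over $\Mon$;
\item $\ef\simeq\ef(A,A_\#)_j$ for a relative PCA and a compatible nucleus.
\end{enumerate}
\end{theorem}

The restriction is severe, as the following consequences show.

\begin{corollary}[No-go]\label{cor:nogo}
Let $\E=\Set$.
\begin{enumerate}
\item The frame of a core with a closed separator has the \emph{existence property}: if $\coprod\vec\phi$ is valid, then some member of $\vec\phi$ is valid.
\item A complete Heyting algebra is presented by such a core iff its top element is completely join-prime.
\item If the frame of such a core satisfies $\neg\neg\phi\vdash\phi$, it is equivalent to the two-element Boolean algebra.
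\end{enumerate}
\end{corollary}

So a separator for a genuine model of classical realizability cannot be closed. This agrees with the operational picture, in which $\mathsf{call/cc}$ is evidence but the continuations it creates need not be. For trivial separators, which are always closed, there is an intrinsic answer over every base with natural numbers.

\begin{theorem}\label{thm:trivial}
Let $\E$ have a natural numbers object. A consistent frame is equivalent to the frame of a core with a trivial separator iff it satisfies $\phi\vdash\coprod\{\top\mid\val(\phi)\}$.
\end{theorem}

\section{From Triposes Back to Evidenced Frames}\label{sec:triposes}

As in~\cite{CCGM}, a \emph{tripos} is a pseudofunctor $\T$ from $\E^{\mathrm{op}}$ to Heyting prealgebras with the following properties. Reindexing has adjoints $\exists$ and $\forall$ satisfying Beck--Chevalley for all pullbacks, reindexing along an epimorphism reflects the order, and there is a generic predicate over some object $\Sigma$. A \emph{cartesian} transformation is a pseudonatural monotone map preserving finite meets. It is \emph{regular} if it also preserves $\exists$. With the pointwise order these form categories $\Trip_\cart$ and $\Trip_\reg$.

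A frame generates the tripos $\UFam(\ef)$, whose predicates over $\Gamma$ are the global maps $\Gamma\to\Phi$, ordered by uniform entailment. By postcomposition, a lax (regular) simulation induces a cartesian (regular) transformation~\cite[\S5.4]{CCGM}. The converse can fail. A tripos records only which \emph{global} families are entailments, whereas a simulation must be monotone on all internal ones. The argument for the converse in~\cite{CCGM} treats an arbitrary evidence as a global element.

\begin{example}\label{ex:sierpinski}
For a subterminal $V$, let $\ef_V$ have propositions $\Omega^2$ and evidence $\{q\in\Omega\mid q\vee V\}$, with $\phi\xle{q}\psi$ iff $(\top,q)\wedge\phi\le\psi$. This frame is consistent, and the truth value of $\val(\top,\bot)$ is $V$. Now let $V$ be the intermediate subterminal of the Sierpi\'nski topos. A closed formula $\theta\vee V$ holds only if $\theta$ does, so $\ef_V$ and $\ef_0$ generate the same tripos. Its identity transformation is not induced by a simulation $\ef_V\to\ef_0$, since it does not preserve the validity of $(\top,\bot)$. This is a variant of an example of Frey, recalled in~\cite[\S5]{FS}. \hfill$\triangleleft$
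\end{example}

\subsection{Marked Triposes}

The information lost in the example is precisely the validity predicate.

\begin{definition}[Marking, after~{\cite[\S5]{FS}}]
A \emph{marking} of $\T$ is a cartesian transformation $\Box:\T\to\Sub_\E$ into the subobject tripos such that, for $\phi\in\T(1)$, $\Box\phi=1$ implies $\phi\simeq\top$. A marked tripos is \emph{consistent} if $\Box\bot=0$. A transformation $\tau$ is \emph{marked} if $\Box_1\phi\le\Box_2(\tau\phi)$ for all $\phi$.
\end{definition}

We obtain categories $\MTrip_\cart$ and $\MTrip_\reg$. The tripos $\UFam(\ef)$ is marked by $\Box\phi=\{x\in\Gamma\mid\val(\phi(x))\}$.

\begin{theorem}\label{thm:marked}
Over every elementary topos, $\UFam$ gives biequivalences $\EF_\lax\simeq\MTrip_\cart$ and $\EF_\reg\simeq\MTrip_\reg$. They preserve and reflect consistency.
\end{theorem}

\subsection{Forgetting the Marking}

In this subsection $\E$ is a Grothendieck topos. A predicate $\phi\in\T(\Gamma)$ is \emph{true on} $V\subseteq\Gamma$ if its restriction to $V$ is isomorphic to $\top$. Put
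\[
\Box^\circ\phi=\bigvee\{V\subseteq\Gamma\mid\phi\text{ is true on }V\}.
\]
We say that \emph{truth is local} in $\T$ if every $\phi\in\T(1)$ with $\Box^\circ\phi=1$ is true on $1$. An unmarked tripos is \emph{consistent} if $\Box^\circ\bot=0$.

\begin{proposition}\label{prop:least}
A tripos admits a marking, and hence comes from an evidenced frame, iff truth is local in it. In that case $\Box^\circ$ is its least marking, and every cartesian transformation out of $(\T,\Box^\circ)$ into a marked tripos is marked.
\end{proposition}

Recall that a locale is \emph{regular} if each open $V$ is the join of the opens $W$ with $\neg W\vee V=1$.

\begin{theorem}\label{thm:regular}
For a Grothendieck topos $\E$, the following are equivalent:
\begin{enumerate}
\item $\E$ is the topos of sheaves on a regular locale;
\item every tripos over $\E$ has at most one marking;
\item $\UFam:\EF_\lax\to\Trip_\cart$ is $2$-fully-faithful;
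\item the composite $\MC\to\Trip_\reg$ is $2$-fully-faithful.
\end{enumerate}
\end{theorem}

The unmarked correspondence thus holds over sheaves on any metric space, and fails over $G$-sets for every nontrivial group $G$. If we ask for all objects as well as all morphisms, only one base remains.

\begin{corollary}\label{cor:set}
For a nondegenerate Grothendieck topos $\E$, the functor $\MC\to\Trip^\con_\reg$ is a biequivalence iff $\E\simeq\Set$.
\end{corollary}

Theorems~\ref{thm:first} and~\ref{thm:marked} and Corollary~\ref{cor:set} together give the Main Theorem.

\subsection{Geometric Simulations}

A simulation of frames is \emph{geometric} if it has a right adjoint in $\EF_\lax$. For a simulation of cores $\gamma$ and a global subobject $B\subseteq\Sep_2$, define
\[
H_B\psi=\{y\in A_1\mid\forall\epsilon\in B.\ \gamma(y)\xle{\epsilon}\psi\}.
\]
We call $\gamma$ \emph{dense with witnesses $B$} if, internally, $B$ is inhabited and
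\[
\forall b\in\Sep_2\ \exists a\in\Sep_1\ \forall x,\psi.\quad \gamma(x)\xle{b}\psi\ \Longrightarrow\ a\cdot x\models H_B\psi .
\]
The \emph{computationally dense} simulations of~\cite{CCGM} are the case where $B$ consists of one global element. They are shown there to be geometric, with a converse over $\Set$.

\begin{theorem}\label{thm:dense}
Over every elementary topos, $\gamma^*$ is geometric iff $\gamma$ is dense with some witnesses $B$.
\end{theorem}

\begin{example}[One witness is not enough]\label{ex:box}
Let $\E$ be the topos of $\mathbb{Z}/2$-sets, whose internal logic is that of the underlying sets. Generate codes freely from the five combinator operations, constants $\mathsf{box},\mathsf u_0,\mathsf u_1$, and a unary operation $\mathsf{box}_1$. The group exchanges $\mathsf u_0$ and $\mathsf u_1$. Let application be the least partial operation satisfying~\eqref{eq:sk} and
\[
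\mathsf{box}\cdot x=\mathsf{box}_1x,\qquad\qquad \mathsf u_i\cdot\mathsf{box}_1x=x .
\]
With total correctness and the trivial separator this is a core. The relation $\gamma(x)=\{\mathsf{box}_1x\}$ satisfies $\gamma^*\simeq\id$, by $\mathsf{box}$ and $\mathsf u_0$, so it is a geometric simulation.

Suppose it were dense with a single global witness $\epsilon$, which then contains no $\mathsf u_i$. Taking $b=\mathsf u_0$ and $\psi=\{x\}$, every $x$ equals $\epsilon\cdot\mathsf{box}_1y$ for some $y$. By induction on evaluation, such a run never opens its argument. So there is a context $t[-]$ with $\epsilon\cdot\mathsf{box}_1y=t[\mathsf{box}_1y]$ for all $y$. The case $x=\cK$ forces $t=\cK$, which contradicts the case $x=\cS$. \hfill$\triangleleft$
\end{example}

\section{Related Work}\label{sec:related}

\paragraph{Completeness for triposes.}
The closest work is~\cite{CCGM}, which supplies our notions of simulation and Proposition~\ref{prop:ff}. Its passage from frames to triposes builds on Tarantino's treatment of arrow algebras~\cite{Tarantino}. Miquel~\cite{Miquel} proved that every $\Set$-based tripos is implicative, and the idea of reading the tokens of a graph model as propositions comes from his proof. We use the graph model as an algebra of realizers, where he uses it as an algebra of truth values. Relations between propositions serve as evidence in~\cite{EF} and in Frey's uniform preorders~\cite{Frey}, as they do in our proof of Theorem~\ref{thm:marked}.

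\paragraph{Embeddings into realizability.}
Hofstra~\cite{Hofstra} characterized the triposes generated by \emph{ordered} PCAs with a filter, and Frey~\cite{Frey} shows that freely adding existential quantifiers to a tripos gives a tripos. Van Oosten and Zou~\cite{vOZ} exhibit Krivine's toposes as subtoposes of relative realizability toposes over ordered PCAs. Corollary~\ref{cor:giraud} covers all triposes and needs neither an order nor partiality. The operation $\phi\mapsto\phi\cap A_\#$ behind Section~\ref{sec:closed} underlies the modal logic of~\cite{ABS}.

\paragraph{Nuclei, oracles and effects.}
Adjoining an oracle to a PCA goes back to van Oosten~\cite{vOoracle}. Nuclei on realizability toposes are described as oracles in~\cite{LvO,Kihara,AB}, and Theorem~\ref{thm:compile} is in that tradition. Its use of continuations follows Filinski's representation of monads~\cite{Filinski}. Yamada~\cite{Yamada} relates the double-negation nucleus on the effective topos to a continuation core. Kajikawa, Kaku, Kihara and Nakata~\cite{KKKN} ask how PCAs equipped with a Lawvere--Tierney modality relate to monadic combinatory algebras. Theorems~\ref{thm:graph} and~\ref{thm:compile} answer this at the level of logics: with relative PCAs, the two present the same consistent frames.

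\paragraph{Other bases.}
Frey and Streicher~\cite{FS} isolated what we call a marking as the obstruction to extending Miquel's theorem beyond $\Set$, and noted that it need neither exist nor be unique. Proposition~\ref{prop:least} and Theorem~\ref{thm:regular} settle both points for Grothendieck bases. Computational density originates in~\cite{HvO}.

\section{Conclusion}\label{sec:conc}

Over a base with natural numbers, monadic cores, consistent evidenced frames and consistent marked triposes are three presentations of the same $2$-category. Every such logic is pure realizability seen through a nucleus, and every such nucleus is an effect of the monotone continuation monad.

Two of the complementary results are less general than the Main Theorem. We have described the image of closed separators only over $\Set$, and through a normal form; an intrinsic description like that of Theorem~\ref{thm:trivial} would be preferable. We have also classified the bases over which markings can be forgotten only among Grothendieck toposes.

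\appendix
\section{Proofs}

\subsection{Proofs from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
From $FHF\phi\eqv F\phi$ we get $HF\phi\eqv\phi$. Moreover, $H\phi_i\vdash_iH\psi_i$ iff $FH\phi_i\vdash_iFH\psi_i$ iff $\phi_i\vdash_i\psi_i$. So $F$ and $H$ are monotone, and for every index they are inverse equivalences between the preorders of families, commuting with reindexing. The operations $\top$, $\wedge$, $\supset$ and $\coprod$ are determined up to $\eqv$ by their rules for uniform entailment. Hence both maps preserve them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ff}]
Condition (S2) is equivalent to $\gamma^*(\phi\supset\psi)\vdash\gamma^*\phi\supset\gamma^*\psi$. In one direction use the evidence $\Lambda d\,d'.\,r\cdot\langle d,d'\rangle$. In the other take $\phi=\{x\}$ and uncurry the evidence.

Let $\gamma$ be a simulation. Then $\gamma^*\top\supseteq\gamma(\cK)$ is valid. If $\phi_i\xle{e}\psi_i$ for all $i$, then $e\in\phi_i\supset\psi_i$, so
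\[
\gamma(e)\subseteq\gamma^*(\phi_i\supset\psi_i)\vdash_i\gamma^*\phi_i\supset\gamma^*\psi_i .
\]
Since $\gamma(e)$ is valid, $\gamma^*$ is monotone. It preserves unions, so it is regular. Conversely, if $\gamma^*$ is a lax simulation then (S1) holds, because $\{x\}$ is valid for $x\in\Sep_1$.

Direct image respects composition, and $\gamma\le\gamma'$ iff $\gamma^*\le\gamma'^*$. Finally, a regular $F$ satisfies $F\phi\eqv\bigcup_{x\in\phi}F\{x\}$. So $F\simeq\gamma^*$ for $\gamma(x)=F\{x\}$, and $\gamma$ is a simulation by the previous paragraph.
\end{proof}

\subsection{Proofs from Section~\ref{sec:cores}}

Free term algebras such as $G(X)$ exist, with structural recursion, because a topos with a natural numbers object has W-types~\cite{MP}.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
\step{Step 1: the algebra.}
Let $G=G(\Phi)$ and $A=\Pow G$, and put
\[
k=\{\alpha\mapsto\beta\mapsto g\mid g\in\alpha\},\qquad
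s=\{\alpha\mapsto\beta\mapsto\gamma\mapsto g\mid g\in\alpha\gamma(\beta\gamma)\}.
\]
Then $kXY=X$. Also $sXYZ$ is the union of the sets $\alpha\gamma(\beta\gamma)$ over lists $\alpha\subseteq X$, $\beta\subseteq Y$, $\gamma\subseteq Z$. This union is $XZ(YZ)$, since application is monotone and each token of $XZ(YZ)$ is witnessed by finitely many tokens of $X$, $Y$ and $Z$. Collecting these witnesses needs only induction on lists.

\step{Step 2: codes as propositions.}
Define global maps $\iota:G\to\Phi$ and $|{-}|:A\to\Phi$ by
\[
\iota\langle\phi\rangle=\phi,\qquad \iota(\alpha\mapsto g)=|\alpha|\supset\iota g,\qquad |X|=\textstyle\prod\{\iota g\mid g\in X\}.
\]
Uniformly in $X,Y,\alpha,g$ with $\alpha\subseteq Y$ and $(\alpha\mapsto g)\in X$, we have $|X|\vdash|\alpha|\supset\iota g$ and $|Y|\vdash|\alpha|$, hence $|X|\wedge|Y|\vdash\iota g$. The evidence does not depend on $\alpha$, so the rule for $\prod$ gives
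\begin{equation}\label{eq:mp}
|X|\wedge|Y|\vdash|XY| .
\end{equation}
Let $A_\#=\{X\mid\val|X|\}$. By~\eqref{eq:mp} it is closed under application. It contains $k$, because $|\alpha|\vdash\iota g$ uniformly in $\alpha$ and $g\in\alpha$. It contains $s$, because three uses of~\eqref{eq:mp} give $|\alpha|\wedge|\beta|\wedge|\gamma|\vdash|\alpha\gamma(\beta\gamma)|\vdash\iota g$, uniformly over the tokens of $s$.

By~\eqref{eq:mp} again, each fixed $e\in A_\#$ satisfies $|X|\vdash_X|eX|$. Applying this to $p$, $p_0$ and $p_1$ yields
\begin{equation}\label{eq:pair}
|[X,Y]|\eqv|X|\wedge|Y| .
\end{equation}

\step{Step 3: an adjunction.}
Define global maps $F:\Pow A\to\Phi$ and $H:\Phi\to\Pow A$ by
\[
FU=\textstyle\coprod\{|X|\mid X\in U\},\qquad\qquad H\psi=\{[X,Y]\mid\langle\,|Y|\supset\psi\,\rangle\in X\}.
\]
We prove three facts, internally and for arbitrary families.
\begin{enumerate}[label=(\alph*)]
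\item \emph{If $U_i\vdash_iV_i$ then $FU_i\vdash_iFV_i$.} Let $e\in A_\#$ be the evidence. Uniformly in $i$ and $X\in U_i$ we have $|X|\vdash|eX|\vdash FV_i$.

\item \emph{$FH\psi\eqv\psi$.} Uniformly in $\psi,X,Y$ with $\langle|Y|\supset\psi\rangle\in X$, \eqref{eq:pair} gives $|[X,Y]|\vdash(|Y|\supset\psi)\wedge|Y|\vdash\psi$. Thus $FH\psi\vdash\psi$. Conversely, put $Y_\psi=\{\langle\psi\rangle\}$, $X_\psi=\{\langle|Y_\psi|\supset\psi\rangle\}$ and $Z_\psi=[X_\psi,Y_\psi]\in H\psi$. Then $\psi\vdash|X_\psi|\wedge|Y_\psi|\vdash|Z_\psi|\vdash FH\psi$.

\item \emph{If $FU_i\vdash_i\psi_i$ then $U_i\vdash_iH\psi_i$.} Let $X$ be the set of atoms $\langle|Y|\supset\psi_i\rangle$, for all $i$ and all $Y\in U_i$. By hypothesis these implications are uniformly valid, so $X\in A_\#$. The evidence $pX$ sends $Y\in U_i$ to $[X,Y]\in H\psi_i$.
\end{enumerate}

\step{Step 4: the nucleus.}
Put $j=HF$. By (a), (b) and (c),
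\begin{equation}\label{eq:adj}
U_i\vdash_ijV_i\iff FU_i\vdash_iFV_i .
\end{equation}
In particular $U\vdash jU$. From~\eqref{eq:mp} we get $F(U\supset W)\wedge FU\vdash FW$. Using (a) for the two projections, and then (b), we obtain
\[
F\bigl((U\supset jV)\wedge jU\bigr)\vdash F(U\supset jV)\wedge FjU\vdash F(U\supset jV)\wedge FU\vdash FjV\vdash FV .
\]
By~\eqref{eq:adj} this means $(U\supset jV)\wedge jU\vdash jV$, so $j$ is a nucleus. Finally, \eqref{eq:adj} and (b) are the hypotheses of Lemma~\ref{lem:equiv} for $F:\ef(A,A_\#)_j\to\ef$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:giraud}]
Every $\Set$-based tripos comes from an evidenced frame, by~\cite{EF} or by Proposition~\ref{prop:least}. Apply Theorem~\ref{thm:graph}, noting that $\UFam(\ef_j)$ is the subtripos of $\UFam(\ef)$ determined by $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compile}]
\step{Step 1: continuations.}
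For $\phi\subseteq A$ put
\[
J\phi=\{m\in A\mid\forall\chi\subseteq A\ \forall\kappa\in(\phi\supset j\chi).\ m\kappa\in j\chi\},\qquad\qquad \ret\,a=\lambda\kappa.\kappa a .
\]
The map $J$ is global and preserves inclusions, and $a\in\phi$ implies $\ret\,a\in J\phi$. Internally, choose evidence $r,b\in A_\#$ for the two nucleus laws. Then, for every $\phi$,
\begin{equation}\label{eq:J}
m\in J\phi\ \Longrightarrow\ mr\in j\phi,\qquad\qquad t\in j\phi\ \Longrightarrow\ \lambda\kappa.\,b\kappa t\in J\phi .
\end{equation}
The elements $r$ and $b$ will be used only in verifications. The core itself does not depend on them.

\step{Step 2: codes.}
Let $C$ be freely generated by constants $\cc_a$ for $a\in A$ and by the operations $\cK,\cS,\cK_1,\cS_1,\cS_2$. Write $a\app z$ for $p_0az$. Define total operations on $A$ by
\begin{align*}
\hat\cK_1(a)&=[\lambda z.\,\ret\,a,\ a], &
\hat\cK&=[\lambda z.\,\ret\,\hat\cK_1(z),\ k],\\
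\hat\cS_1(a)&=[\lambda z.\,\ret\,\hat\cS_2(a,z),\ a], &
\hat\cS&=[\lambda z.\,\ret\,\hat\cS_1(z),\ k],
\end{align*}
\[
\hat\cS_2(a,a')=\bigl[\lambda z\kappa.\,(a\app z)(\lambda u.\,(a'\app z)(\lambda v.\,(u\app v)\kappa)),\ [a,a']\bigr].
\]
Let $\pi:C\to A$ send $\cc_a$ to $[a,k]$ and each operation to its hatted version. Put $\Sep=\pi^{-1}(A_\#)$. The hatted operations are polynomials in $k$ and $s$, and their arguments can be recovered by projections. Hence $\cK,\cS\in\Sep$, a compound code lies in $\Sep$ iff its arguments do, and $\cc_a\in\Sep$ iff $a\in A_\#$. If $A_\#=A$ then $\Sep=C$.

\step{Step 3: application.}
The object $L=\Mon(C)^{C\times C}$ is a complete lattice under the pointwise order. Define $\Theta:L\to L$ by cases on the first code:
\begin{align*}
\Theta\alpha(\cc_a,x)(U)&\iff a\,\pi(x)\in J(\pi U),\\
\Theta\alpha(\cS_2(y,z),x)(U)&\iff\alpha(y,x)\bigl\{u\bigm|\alpha(z,x)\{v\mid\alpha(u,v)(U)\}\bigr\},
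\end{align*}
where $\pi U$ is the image of $U$. For $\cK$, $\cK_1y$, $\cS$ and $\cS_1y$, let $\Theta\alpha$ be the pure computation prescribed by~\eqref{eq:sk}. Since the elements of $\Mon(C)$ are monotone, $\Theta$ is well defined and monotone. Let application be its least fixed point, which exists in any topos by the Knaster--Tarski theorem. Being a fixed point, it satisfies~\eqref{eq:sk}.

\step{Step 4: soundness.}
We claim that
\begin{equation}\label{eq:sound}
f\cdot x\models U\ \Longrightarrow\ \pi f\app\pi x\in J(\pi U).
\end{equation}
The right side defines an element $\sigma\in L$, and it suffices to show $\Theta\sigma\le\sigma$. For $f=\cc_a$ the two conditions coincide. In the four pure cases, $\pi f\app\pi x=\ret\,\pi(y')$, where $y'$ is the code returned, and the claim follows from Step~1.

Let $f=\cS_2(y,z)$. Put $V_u=\{v\mid\sigma(u,v)(U)\}$ and $W=\{u\mid\sigma(z,x)(V_u)\}$, and assume $\sigma(y,x)(W)$. Fix $\chi$ and $\kappa\in(\pi U\supset j\chi)$. For every $u$,
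\[
\lambda v.\,(\pi u\app v)\kappa\ \in\ \pi V_u\supset j\chi .
\]
For $u\in W$, applying $\pi z\app\pi x$ to this continuation therefore lands in $j\chi$. That is,
\[
\lambda u.\,(\pi z\app\pi x)(\lambda v.\,(u\app v)\kappa)\ \in\ \pi W\supset j\chi .
\]
Applying $\pi y\app\pi x\in J(\pi W)$ gives $(\pi f\app\pi x)\kappa\in j\chi$. This proves~\eqref{eq:sound}.

If $f,x\in\Sep$ and $f\cdot x\models\emptyset$, then $(\pi f\app\pi x)r\in A_\#\cap j\emptyset$ by~\eqref{eq:sound} and~\eqref{eq:J}. This contradicts consistency. So $\Sep$ satisfies progress, and we have a core $\core$.

\step{Step 5: equivalence.}
Suppose $U_i\xle{e}V_i$ in $\ef(\core)$ for all $i$. By~\eqref{eq:sound} and~\eqref{eq:J}, the element $\lambda z.\,(\pi e\app z)r$ of $A_\#$ witnesses $\pi U_i\vdash_ij(\pi V_i)$.

Conversely, let $a\in A_\#$ witness $\pi U_i\vdash_ij(\pi V_i)$, and put $a'=\lambda z\kappa.\,b\kappa(az)\in A_\#$. For $x\in U_i$ we have $a'\pi(x)\in J(\pi V_i)$, by the same computation as in~\eqref{eq:J}. This says $\cc_{a'}\cdot x\models V_i$, so $U_i\vdash_iV_i$.

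Finally, for $H\psi=\{\cc_a\mid a\in\psi\}$ we have $\pi H\psi=\{[a,k]\mid a\in\psi\}\eqv\psi$. Lemma~\ref{lem:equiv} applies to $U\mapsto\pi U$ and $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Assume that $\E$ has a natural numbers object. By Theorems~\ref{thm:graph} and~\ref{thm:compile}, every consistent frame is equivalent to the frame of a core over $\Mon$. With Proposition~\ref{prop:ff} this gives the biequivalence and the last assertion.

Conversely, suppose that the complete Heyting algebra $\Omega^2$, viewed as a frame with a single evidence, is equivalent to $\ef(\core)$. Let $X\subseteq MA$ be the image of $\eta_A$. The map $M\cK_1$ restricts to a map $X\to X$. This restriction is injective, since $m\mapsto\Let{u\Leftarrow m}{u\cdot\cK}$ is a left inverse. Let $\mathsf I=\cS_2(\cK,\cK)$, so that $\mathsf I\cdot y=\eta y$. We show that $\eta\mathsf I$ is not in its image.

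Assume internally that $\eta\mathsf I=\eta(\cK_1x)$. Binding with $u\mapsto u\cdot y$ gives $\eta y=\eta x$ for all $y$. Then $\mathsf I$ witnesses the validity of every inhabited proposition. Let $\phi$ and $\psi$ correspond to $(\top,\bot)$ and $(\bot,\top)$. Since $\phi$ is not valid, it is empty, so $\phi\vdash\psi$. This gives $(\top,\bot)\le(\bot,\top)$, which is absurd.

We thus have a monomorphism $X+1\to X$. By a theorem of Freyd, a topos containing such a monomorphism has a natural numbers object~\cite[D5.1]{Elephant}.
\end{proof}

The following lemma is used twice.

\begin{lemma}\label{lem:retract}
Over $\Set$, let $m\in MA$ come from $MA_0$ for a subset $A_0\subseteq A$. If $m\models\phi$, then $m\models(\phi\cap A_0)\cup\{a\}$ for every $a\in A$.
\end{lemma}

\begin{proof}
Let $g:A\to A$ be the identity on $A_0$ and constantly $a$ elsewhere. Then $Mg(m)=m$. The unit, bind and monotonicity laws give $Mg(m)\models g(\phi)$, and $g(\phi)\subseteq(\phi\cap A_0)\cup\{a\}$.
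\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Suppose a core presents $\Pow\kappa$, and let $\phi_\xi\subseteq A$ correspond to the singleton $\{\xi\}$. Then $\phi=\bigcup_\xi\phi_\xi$ is valid, so $e\cdot\cK\models\phi$ for some $e\in\Sep$. By progress there is some $a\in\phi$. By Lemma~\ref{lem:retract}, $e\cdot\cK\models\phi'$ for some $\phi'\subseteq\phi$ of size less than $\kappa$, and $\Lambda w.\,e\cdot\cK$ shows that $\phi'$ is valid. So a union of fewer than $\kappa$ of the $\phi_\xi$ is valid. But fewer than $\kappa$ singletons do not cover $\kappa$.
\end{proof}

\subsection{Proofs from Section~\ref{sec:closed}}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Clearly (2) implies (1).

\step{(1) implies (3).}
Let $(M,\models,A,\Sep)$ be a core with a closed separator. Suppose first that some $f,x\in\Sep$ satisfy $f\cdot x\models\{a\}$ for every $a\in A$. Then the nonempty propositions are uniformly valid, while the empty one is not valid. So the frame is equivalent to the two-element Boolean algebra. This is the pure frame of the one-element algebra, and we take $j=\id$.

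Assume from now on that there are no such $f,x$. Then $\eta_A$ is injective. Indeed, if $\eta y=\eta z$ with $y\ne z$, binding with arbitrary maps $A\to MA$ shows that $MA$ is a singleton, and so $\cK\cdot\cK=\eta a\models\{a\}$ for all $a$. Moreover,
\begin{equation}\label{eq:closed}
f,x\in\Sep\ \text{ and }\ f\cdot x\models\phi\quad\Longrightarrow\quad f\cdot x\models\phi\cap\Sep .
\end{equation}
To see this, apply Lemma~\ref{lem:retract} with $A_0=\Sep$. Our assumption forces $\phi\cap\Sep$ to be nonempty, and we may choose $a$ in it.

Define a partial application by $f*x=y$ iff $f\cdot x=\eta y$. By~\eqref{eq:sk} and the monad laws, $(A,*)$ is a PCA with $k=\cK$ and $s=\cS$. If $f,x\in\Sep$ and $f*x=y$, then $f\cdot x\models\{y\}\cap\Sep$ by~\eqref{eq:closed}, so $y\in\Sep$ by progress. Thus $(A,\Sep)$ is a relative PCA under $*$.

Put $j\phi=\{t\mid t\cdot\cK\models\phi\}$. This is a nucleus on the pure frame, with evidence $\cK$ for the first law and
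\[
\Lambda f\,t\,w.\ \Let{x\Leftarrow t\cdot\cK;\ u\Leftarrow f\cdot x}{u\cdot\cK}
\]
for the second. It is compatible by~\eqref{eq:closed}. If $\phi\xle{e}\psi$ in the core, then $\Lambda x\,w.\,e\cdot x$ leads from $\phi$ to $j\psi$ in the pure frame. If $e$ leads from $\phi$ to $j\psi$ in the pure frame, then $\Lambda x.\,\Let{t\Leftarrow e\cdot x}{t\cdot\cK}$ leads from $\phi$ to $\psi$ in the core. By Lemma~\ref{lem:equiv}, the identity map is an equivalence.

\step{(3) implies (2).}
Repeat the proof of Theorem~\ref{thm:compile} with one change: when $\cc_a$ and $x$ both lie in $\Sep$, set
\[
\Theta\alpha(\cc_a,x)(U)\iff a\,\pi(x)\in J(\pi(U\cap\Sep)).
\]
This condition implies the old one, so~\eqref{eq:sound} still holds. Only the converse direction of Step~5 needs attention, in the case $x\in U_i\cap\Sep$. There, compatibility and $\Sep=\pi^{-1}(A_\#)$ give
\[
a\,\pi(x)\in A_\#\cap j(\pi V_i)\subseteq j(A_\#\cap\pi V_i)=j(\pi(V_i\cap\Sep)).
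\]
Hence $\cc_{a'}\cdot x\models V_i$ as before.

It remains to show that $\Sep$ is closed. Let $\alpha$ be the least fixed point. Define $\alpha'(f,x)(U)$ to be $\alpha(f,x)(U\cap\Sep)$ if $f,x\in\Sep$, and $\alpha(f,x)(U)$ otherwise. Then $\alpha'\le\alpha$, so $\Theta\alpha'\le\alpha$. We check that $\Theta\alpha'\le\alpha'$, for which only pairs $f,x\in\Sep$ matter. For $f=\cc_a$ this is the new clause. In the pure cases the code returned lies in $\Sep$. For $f=\cS_2(y,z)$ we have $y,z\in\Sep$, and $\Theta\alpha'(f,x)(U)$ unfolds to
\[
\alpha(y,x)\bigl\{u\in\Sep\bigm|\alpha(z,x)\{v\in\Sep\mid\alpha(u,v)(U\cap\Sep)\}\bigr\}.
\]
This implies $\Theta\alpha(f,x)(U\cap\Sep)$, which is $\alpha'(f,x)(U)$.

By leastness, $\alpha=\alpha'$. So for $f,x\in\Sep$ the value $(f\cdot x)(U)$ depends only on $U\cap\Sep$, which says that $f\cdot x$ comes from $\Mon(\Sep)$. The map $\Mon(\Sep)\to\Mon(C)$ is injective, so the equations~\eqref{eq:sk} restrict to $\Sep$.
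\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nogo}]
(1) By Theorem~\ref{thm:closed} we may work in $\ef(A,A_\#)_j$ with $j$ compatible. If $\phi=\bigcup\vec\phi$ is valid, then $A_\#$ meets $j\phi$, and hence meets $j(A_\#\cap\phi)$. By consistency, $A_\#\cap\phi$ is nonempty. So some member of $\vec\phi$ meets $A_\#$ and is valid.

(2) Necessity follows from (1) and consistency. For sufficiency, we show that the nucleus $j=HF$ of Theorem~\ref{thm:graph} is compatible. If $Z\in A_\#\cap jU$, then $\top=|Z|\le FjU=FU$. Since $\top$ is completely join-prime, $U$ meets $A_\#$. Thus $F(U\cap A_\#)=\top=FU$, and so $j(U\cap A_\#)=jU$.

(3) Let $D$ be the set of valid propositions. The proposition $\coprod\{\phi\supset\prod D\mid\phi\in D\}$ is an instance of the classical drinker formula, so it is valid. By (1), $\prod D$ is valid. Hence valid propositions are uniformly valid, and a family of entailments holds uniformly as soon as each member holds. For each $\phi$, the proposition $\coprod\{\phi,\neg\phi\}$ is valid, so by (1) either $\phi$ or $\neg\phi$ is valid. Therefore $\val:\Phi\to\{0,1\}$ is an equivalence.
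\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
The condition is invariant under equivalence. If $\Sep=A$, then any $x\in\phi$ makes $\phi$ valid, with evidence $\cK_1x$. So $\phi\subseteq\bigcup\{A\mid\val(\phi)\}$, and the condition holds.

Conversely, assume the condition. Repeat Steps~3 and~4 of the proof of Theorem~\ref{thm:graph} for the relative PCA $(A_\#,A_\#)$, replacing $H\psi$ by $H'\psi=H\psi\cap A_\#$. Everything goes through unchanged except $\psi\vdash FH'\psi$. If $\psi$ is valid then so is $|Z_\psi|$, and hence $Z_\psi\in H'\psi$. So $\psi\vdash FH'\psi$ holds uniformly over the valid $\psi$. By the rule for $\coprod$, this means
\[
\textstyle\coprod\{\top\mid\val(\psi)\}\wedge\psi\vdash FH'\psi
\]
uniformly over all $\psi$, and the hypothesis removes the first conjunct. Thus $\ef\simeq\ef(A_\#,A_\#)_{H'F}$, and Theorem~\ref{thm:compile} gives a core with a trivial separator.
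\end{proof}

\subsection{Proofs from Section~\ref{sec:triposes}}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
Simulations preserve validity, so they induce marked transformations. Evaluating at the generic predicate shows that $F\le G$ iff $\UFam(F)\le\UFam(G)$. A frame is consistent iff $\Box\bot=0$, by definition.

\step{Fullness.}
Let $\tau:\UFam(\ef_1)\to\UFam(\ef_2)$ be marked and cartesian, and put $F=\tau_{\Phi_1}(\id)$. By naturality, $\tau\phi\simeq F\circ\phi$. Preservation of $\top$ gives $\top\vdash F\top$. Applying $\tau$ to $(\phi\supset\psi)\wedge\phi\le\psi$ over $\Phi_1^2$ gives $F(\phi\supset\psi)\vdash F\phi\supset F\psi$. If $\tau$ is regular then so is $F$, because $\coprod$ is the existential quantification of the generic predicate along the projection $\{(\phi,\vec\phi)\mid\phi\in\vec\phi\}\to\Pow\Phi_1$.

For monotonicity, put $\rho(R)=\prod\{\phi\supset\psi\mid(\phi,\psi)\in R\}$ for $R\subseteq\Phi_1^2$. Over the global object $\{(R,\phi,\psi)\mid(\phi,\psi)\in R\}$ we have $\rho(R)\wedge\phi\le\psi$. Applying $\tau$ gives
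\[
F\rho(R)\wedge F\phi\vdash F\psi\qquad\text{uniformly in $R$ and $(\phi,\psi)\in R$.}
\]
Now argue internally. If $\phi\vdash_{(\phi,\psi)\in R}\psi$, then $\rho(R)$ is valid. Since $\tau$ is marked, $F\rho(R)$ is valid. Hence $F\phi\vdash_{(\phi,\psi)\in R}F\psi$.

\step{Essential surjectivity.}
Let $(\T,\Box)$ be a marked tripos. Write $[\phi]\in\T(\Gamma)$ for the reindexing of the generic predicate along $\phi:\Gamma\to\Sigma$. By genericity, choose global operations $\top$, $\wedge$ and $\supset$ on $\Sigma$ that represent truth, conjunction, and the predicate $\forall\psi\in\vec\psi.\,[\phi]\Rightarrow[\psi]$. Bounded quantifiers are interpreted by $\forall$ along the projection from the membership relation. Define $\rho\in\T(\Pow(\Sigma^2))$ by
\[
\rho(R)=\forall(\phi,\psi)\in R.\ [\phi]\Rightarrow[\psi].
\]
For $R:\Gamma\to\Pow(\Sigma^2)$ and $\chi\in\T(\Gamma)$, Beck--Chevalley shows that $\chi\le\rho(R)$ iff $\chi\wedge[\phi]\le[\psi]$ over the object $\{(x,\phi,\psi)\mid(\phi,\psi)\in R(x)\}$. Since epimorphisms reflect the order, this can be tested on any cover of that object.

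Let $\Phi=\Sigma$ and $E=\Box\rho\subseteq\Pow(\Sigma^2)$, with $\phi\xle{R}\psi$ iff $(\phi,\psi)\in R$. Each of the five basic entailments of a frame defines a global relation. By the test above, $\rho\simeq\top$ at each of them, so they lie in $E$. Let $R;R'$ be relational composition, and put
\begin{align*}
\langle R,R'\rangle&=\{(\phi,\psi\wedge\chi)\mid(\phi,\psi)\in R,\ (\phi,\chi)\in R'\},\\
\lambda R&=\{(\phi,\phi'\supset\vec\psi)\mid\forall\psi\in\vec\psi.\ (\phi\wedge\phi',\psi)\in R\}.
\end{align*}
The same test gives
\[
\rho(R)\wedge\rho(R')\le\rho(R;R')\wedge\rho\langle R,R'\rangle,\qquad\qquad\rho(R)\le\rho(\lambda R),
\]
and also $\rho(R')\le\rho(R)$ over the object of pairs $R\subseteq R'$. Applying $\Box$, we find that $E$ is closed under the three operations and under taking subsets. So we have an evidenced frame $\ef$.

Given $\phi,\psi:\Gamma\to\Sigma$, let $R$ be the image of $\langle\phi,\psi\rangle$, a global element of $\Pow(\Sigma^2)$. Then
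\[
\phi\le\psi\text{ in }\UFam(\ef)\iff R\in E\iff\Box\rho(R)=1\iff\rho(R)\simeq\top\iff[\phi]\le[\psi].
\]
Hence $\phi\mapsto[\phi]$ is an equivalence of triposes. It identifies the markings, since $\val(\psi)$ holds iff $\{(\top,\psi)\}\in E$, and $\rho\{(\top,\psi)\}\simeq[\psi]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:least}]
The map $\Box^\circ$ is monotone and preserves $\top$. It preserves binary meets, because finite meets of subobjects distribute over joins. For $h:\Delta\to\Gamma$ we have $h^*\Box^\circ\phi\le\Box^\circ h^*\phi$, since pullback preserves joins. Conversely, if $h^*\phi$ is true on $V$, then $\phi$ is true on the image $h(V)$, because epimorphisms reflect the order. So $\Box^\circ$ is a cartesian transformation.

Let $\Box':\T\to\Sub_\E$ be any cartesian transformation. If $\phi$ is true on $V$, then $V\le\Box'\phi$ by naturality. Hence $\Box^\circ\le\Box'$. It follows that a marking exists iff $\Box^\circ$ is one, that is, iff truth is local. For the last assertion take $\Box'=\Box_2\circ\tau$.
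\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
\step{(1) implies (2).}
Let $\Box$ be a marking and $\phi\in\T(\Gamma)$. We show that $\Box\phi\le\Box^\circ\phi$. As $\E$ is localic, $\Box\phi$ is covered by maps $x:V\to\Box\phi$ with $V$ subterminal. By regularity, it suffices to show that $x^*\phi$ is true on each $W$ with $\neg W\vee V=1$.

Let $\sigma\in\T(1)$ be the universal quantification of $(x^*\phi)|_W$ along $W\to1$. By Beck--Chevalley, $x^*\phi\le\sigma|_V$, and therefore $V\le\Box\sigma$. Again by Beck--Chevalley, $\sigma|_{\neg W}$ is the universal quantification of a predicate over $0$. All predicates over $0$ are isomorphic, by genericity, so $\sigma$ is true on $\neg W$. Thus $\Box\sigma=1$ and $\sigma\simeq\top$. By adjointness, $x^*\phi$ is true on $W$.

\step{(2) implies (3), and (3) implies (4).}
Under (2), the marking of every $\UFam(\ef)$ is the least one. So every transformation is marked, by Proposition~\ref{prop:least}, and Theorem~\ref{thm:marked} gives (3). Under (3), a regular transformation is induced by a lax simulation, which is then regular as in the proof of Theorem~\ref{thm:marked}. Proposition~\ref{prop:ff} gives (4).

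\step{(4) implies (1).}
Let $\ef$ be a consistent frame, and let $\Box$ be the marking of $\T=\UFam(\ef)$. Both $(\T,\Box)$ and $(\T,\Box^\circ)$ are consistent marked triposes, so both come from cores, by Theorems~\ref{thm:first} and~\ref{thm:marked}. By (4), the identity transformation from the first to the second is induced by a simulation, and is therefore marked. Hence $\Box=\Box^\circ$. We apply this to two families of frames.

For an object $X$, let $A$ be the graph model on $X$ and take $\ef=\ef(A,A)$. The map $x\mapsto\hat x=\{\langle x\rangle\}$ embeds $X$ in $A$. The predicate $\phi(x)=\{\hat x\}$ has $\Box\phi=X$. If $\phi$ is true on $V\subseteq X$, then internally some $e$ satisfies $ek=\hat x$ for all $x\in V$, so $V$ is subterminal. Since $\Box^\circ\phi=X$, every object is a union of subterminals. Thus $\E$ is localic.

For a subterminal $V$, take the frame $\ef_V$ of Example~\ref{ex:sierpinski} and $\sigma=(\top,\bot)$, so that $\Box\sigma=V$. If $\sigma$ is true on $W$, then internally some $q$ satisfies $q\vee V$ and $W\Rightarrow\neg q$. Hence $\neg W\vee V=1$. Since $\Box^\circ\sigma=V$, such opens $W$ cover $V$. Thus the locale is regular.
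\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:set}]
Over $\Set$ truth is always local, and markings are unique by Theorem~\ref{thm:regular}. So every tripos has exactly one marking, and every transformation is marked. Theorems~\ref{thm:first} and~\ref{thm:marked} give the biequivalence.

Conversely, suppose the functor is a biequivalence. By Theorem~\ref{thm:regular}, $\E$ is the topos of sheaves on a regular locale. If $\E\not\simeq\Set$, there is an open $V$ other than $0$ and $1$. Choose $W\ne0$ with $\neg W\vee V=1$, and put $U=\neg W\ne1$.

Let $A_0$ be a total combinatory algebra in $\Set$ with $k\ne s$, and let $A$ be the constant sheaf on it. Define $\T$ like $\UFam(\ef(A,A))$, but require each inequality to be witnessed by a constant $a\in A_0$. This is a tripos, since all the evidence needed for the tripos laws is built by application from $k$, $s$ and the evidence given. It is consistent, because $\top\le\bot$ over a subterminal gives an element of $\emptyset$ there. Consider
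\[
\phi=\{x\in A\mid(U\wedge x=k)\vee(V\wedge x=s)\}\in\T(1).
\]
It is true on $U$, by $kk$, and true on $V$, by $ks$. If it were true on $1$, it would contain a constant $c\in A_0$. Then $c\ne s$ would force $U=1$, and $c\ne k$ would force $V=1$. One of these cases occurs, so $\phi$ is not true on $1$. Truth is therefore not local in $\T$, and by Proposition~\ref{prop:least} no core generates it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Write $F=\gamma^*$, and suppose that $\gamma$ is dense with witnesses $B$. Any $\epsilon\in B$ witnesses $FH_B\psi\vdash\psi$. If $F\phi_i\xle{b}\psi_i$ for all $i$, then $\gamma(x)\xle{b}\psi_i$ for $x\in\phi_i$, so the code $a$ supplied by density witnesses $\phi_i\vdash_iH_B\psi_i$. As $F$ is monotone, we obtain
\[
F\phi_i\vdash_i\psi_i\iff\phi_i\vdash_iH_B\psi_i
\]
internally, for every family. It follows that $H_B$ is monotone and preserves $\top$ and $\wedge$. Applying it to $(\phi\supset\psi)\wedge\phi\vdash\psi$ gives $H_B(\phi\supset\psi)\vdash H_B\phi\supset H_B\psi$. So $H_B$ is a lax simulation, right adjoint to $F$.

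Conversely, let $H$ be a right adjoint of $F$, and put
\[
B=\{\epsilon\in\Sep_2\mid\forall\psi.\ FH\psi\xle{\epsilon}\psi\}.
\]
This subobject is global, and the counit says that it is inhabited. For $y\in H\psi$ we have $\gamma(y)\subseteq FH\psi$, so $H\psi\subseteq H_B\psi$. Given $b\in\Sep_2$, apply the adjunction to the family of all $(x,\psi)$ with $F\{x\}\xle{b}\psi$. We obtain one $a\in\Sep_1$ with $a\cdot x\models H\psi$, and hence $a\cdot x\models H_B\psi$, for all these pairs.
\end{proof}

\end{document}
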